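# Exact solution of the dynamic pseudogap model with a finite correlation length

Claude

*Autonomous unpublished manuscript*

**Abstract.** The dynamic pseudogap model has so far been solved only for a Gaussian order parameter that is uniform in space. We extend the solution to an arbitrary correlation length, for commensurate and incommensurate fluctuations with separable or diffusive dynamics. The averaged Green's function is a resolvent matrix element on a Fock space of damped bosons that carry momentum. For the separable correlator we show that no finite set of modes is exact. For both correlators we construct finite sparse matrices whose self-energy obeys explicit error bounds on the real frequency axis. In the diffusive case, accuracy $\delta$ is reached with matrix dimension $\delta^{-1-o(1)}$. In the static limit, where the standard continued fraction is known to be inexact, the continuum of modes can be eliminated. The momentum-resolved Green's function then follows from recursions in two integer indices, whose truncations converge as a stretched exponential.

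## I. Introduction

Short-range order is characterized by a correlation time and a correlation length $\kappa^{-1}$. Gaussian models of the pseudogap are hard to solve when the second is finite.

For a field with correlator $\Delta^2e^{-\gamma|t|}\cos\omega_0t$, Sadovskii [1] recently expressed the averaged Green's function as a resolvent on a Fock space of two or four damped bosons. This superseded approximate and Monte Carlo treatments [2,3]. The field in Ref. [1] is uniform in space, and convergence in the boson cutoff has to be tested numerically for each parameter set.

For a static field with correlator $\Delta^2e^{-\kappa|x|}$ [4], the continued fraction of Ref. [5] was long regarded as exact. Tchernyshyov [6] showed that it fails at order $\Delta^4$. Exact results exist in the white-noise limit [7,8], and finite $\kappa$ has been studied by simulation [9,10]. Ichinose and Kimura [11] formulated a supersymmetric transfer Hamiltonian for a real, exponentially correlated mass and analysed short-range correlations near the band centre.

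Here we treat finite $\kappa$, $\omega_0$ and $\gamma$ together. The main results are the representation (7), its guaranteed finite-matrix evaluation (17), and the two-index static solution (23). The solution of Ref. [1] is the case $\kappa=0$.

Several ingredients are established. The auxiliary bosons are those of Tanimura and Kubo [12] and of Ref. [1]. Their momentum is handled as by Lee, Low and Pines [13], and as in the momentum-space hierarchy for polarons [14]. Earlier error estimates for Gaussian baths include bounds that grow with time [15] and spectral convergence of truncated hierarchies [16]. The static solution combines Berezinskii's method [17,8] and the Riccati variables of Refs. [18,9] with an oscillator that describes the correlated field, an idea also used in Ref. [11].

## II. Model

With $\hbar=v_F=1$, right- and left-moving electrons are governed by

$$
\hat H(t)=-i\sigma_3\partial_x+\Delta(x,t)\sigma_-+\Delta^*(x,t)\sigma_+ .\tag{1}
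$$

The field is Gaussian with zero mean. It is real for *commensurate* fluctuations, and complex with $\langle\Delta\Delta\rangle=0$ for *incommensurate* ones. Its correlator $C(x,t)=\langle\Delta(x,t)\Delta^*(0,0)\rangle$ is

$$
C(x,t)=\Delta^2\cos\omega_0t\int d\mu(q)\,e^{iqx-\gamma_q|t|},\qquad
d\mu=\frac{\kappa\,dq}{\pi(q^2+\kappa^2)} .\tag{2}
$$

We consider two damping laws, both with $C(x,0)=\Delta^2e^{-\kappa|x|}$:

- *Separable:* $\gamma_q=\gamma$, so that $C=\Delta^2e^{-\kappa|x|-\gamma|t|}\cos\omega_0t$.
- *Diffusive:* $\gamma_q=\gamma(1+q^2/\kappa^2)$, the relaxation rate of Gaussian time-dependent Ginzburg–Landau theory.

We seek the averaged retarded function

$$
G(\omega,\xi)=\int_0^\infty\! dt\int dx\,e^{i\omega t-i\xi x}\langle G_{11}(x,t;0,0)\rangle=\frac1{\omega-\xi-\Sigma(\omega,\xi)} ,\tag{3}
$$

with $\xi$ real and $\eta=\operatorname{Im}\omega$. The spectral density is $A=-\pi^{-1}\operatorname{Im}G$, and the density of states is $\mathcal N=\int d\xi\,A$. We assume $\gamma>0$ until Sec. VI.

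## III. Exact Fock-space representation

This section holds with $\mu$ replaced by any even positive measure of mass at most one.

### A. Electron paths

The free propagators are $-i\theta(t)\delta(x\mp t)$. An electron therefore follows a path $X(t)=\int_0^t\sigma(t')dt'$, whose velocity $\sigma=\pm1$ starts at $+1$ and reverses at each vertex. With $X_j=X(t_j)$,

$$
iG(t,\xi)=\sum_{k\ \rm even}(-i)^k\!\!\int\limits_{0<t_1<\dots<t_k<t}\!\!e^{-i\xi X(t)}
\big\langle\Delta(X_1,t_1)\Delta^*(X_2,t_2)\cdots\Delta^*(X_k,t_k)\big\rangle .\tag{4}
$$

The average is at most $(k-1)!!\,\Delta^k$ in modulus, so the series converges absolutely for all $t$.

### B. Bosonic bath and resolvent

Take the one-boson space $L^2(\mu)\otimes\mathbb C^2$. A boson $(q,\pm)$ has momentum $q$ and energy $\varepsilon_{q\pm}=\pm\omega_0-i\gamma_q$. Let $P$, $H_B$ and $\hat N$ be the total momentum, energy and number of bosons, and let $c^\dagger$ create the constant function $(1,1)/\sqrt2$. Define

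$$
H_{\rm eff}=H_0+V,\qquad H_0=\sigma_3(\xi-P)+H_B,\tag{5}
$$

$$
V^{\rm c}=\Delta\sigma_1(c+c^\dagger),\qquad
V^{\rm i}=\Delta\big[(c_1+c_2^\dagger)\sigma_-+(c_1^\dagger+c_2)\sigma_+\big].\tag{6}
$$

The incommensurate coupling $V^{\rm i}$ uses two copies of the bath.

We have $\operatorname{Im}H_0\le-\gamma\hat N$ and $\|V\phi\|\le2\Delta\|(\hat N+1)^{1/2}\phi\|$. Thus $V$ is a symmetric perturbation of relative bound zero, and $e^{-iH_{\rm eff}t}$ is a contraction semigroup. With $\psi_0=|{\uparrow}\rangle\otimes|0\rangle$,

$$
\boxed{G(\omega,\xi)=\langle\psi_0|(\omega-H_{\rm eff})^{-1}|\psi_0\rangle,\qquad\eta>0.}\tag{7}
$$

To prove this, expand $\langle\psi_0|e^{-iH_{\rm eff}t}|\psi_0\rangle$ in $V$. The series converges because its $k$th term is at most $(2\Delta t)^k/\sqrt{k!}$. Every vertex flips the pseudospin. Once the vertex times are fixed, $\sigma_3$ is therefore the numerical function $\sigma(t)$, and Wick's theorem applies.

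The term $\sigma_3\xi$ produces $e^{-i\xi X(t)}$. A boson emitted at $t_i$ and absorbed at $t_j$ produces

$$
\frac{\Delta^2}2\sum_\pm\int d\mu\;e^{iq\int_{t_i}^{t_j}\sigma\,dt'-i\varepsilon_{q\pm}(t_j-t_i)}=C(X_j-X_i,t_j-t_i).
$$

For $V^{\rm i}$, only a $\sigma_-$ vertex and a $\sigma_+$ vertex can be paired, just as $\Delta$ pairs only with $\Delta^*$. The expansion thus equals (4) term by term, and a Laplace transform gives (7).

### C. Self-energy

States reached from $\psi_0$ have $\sigma_3=(-1)^{\hat N}$. On them $H_{\rm eff}$ is block tridiagonal in the boson number. The block $V_n$, which leads from $n-1$ to $n$ bosons, has norm at most $\Delta\sqrt n$. If $Q$ projects onto $n\ge1$, then

$$
\Sigma=\langle\psi_0|Vu\rangle,\qquad u=(\omega-QH_{\rm eff}Q)^{-1}V\psi_0 .\tag{8}
$$

Since $\operatorname{Im}QH_{\rm eff}Q\le-\gamma$, this is defined and continuous down to $\eta=0$. In the momentum representation $H_{\rm eff}$ is complex symmetric. We write $f^Tg$ for the scalar product without complex conjugation.

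## IV. Exact analytic results

In this section the correlator is separable, and $\varepsilon=\pm\omega_0-i\gamma$.

### A. Uniform limit and second order

For $\kappa=0$ the measure is concentrated at $q=0$. Then $P=0$, and (5) reduces to the two- and four-mode Hamiltonians of Ref. [1].

For $\kappa>0$ one may try the replacement $-\sigma_3P\to-i\kappa\hat N$. It gives the uniform solution with $\gamma\to\gamma+\kappa$, which for $\omega_0=\gamma=0$ is the continued fraction of Ref. [5]. It substitutes the path length $t_j-t_i$ for the distance $|X_j-X_i|$, which is the step identified in Ref. [6]. At second order the two lengths coincide, and

$$
\Sigma^{(2)}=\frac{\Delta^2}2\sum_\varepsilon\frac1{\omega+\xi-\varepsilon+i\kappa}.\tag{9}
$$

### B. Fourth order: no finite set of modes is exact

Put $a_j=\omega+\xi-\varepsilon_j$ and $b=\omega-\xi-\varepsilon_1-\varepsilon_2$. The one- and two-boson denominators are $a_j-q_j$ and $b+q_1+q_2$. Hence

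$$
\Sigma^{(4)}=\frac{\Delta^4}4\sum_{\varepsilon_1,\varepsilon_2}(I_{\rm n}+I_{\rm x}),
$$

where the crossed term $I_{\rm x}$ is absent for incommensurate fluctuations. Evaluating the nested term by residues gives

$$
I_{\rm n}=\int\frac{d\mu(q)}{(a_1-q)^2(b+i\kappa+q)}
=\frac1{b(a_1+i\kappa)^2}-\frac{2i\kappa}{b(b+2i\kappa)(a_1+b+i\kappa)^2}.\tag{10}
$$

The crossed term is

$$
I_{\rm x}=-i\int_0^\infty\! dt\,e^{ibt}\varphi_1\varphi_2,\qquad
\varphi_j=\int\frac{d\mu(q)\,e^{iqt}}{a_j-q}=\frac{e^{-\kappa t}}{a_j-i\kappa}-\frac{2i\kappa\,e^{ia_jt}}{a_j^2+\kappa^2}.\tag{11}
$$

Equation (10) has a double pole at $2\omega=2\varepsilon_1+\varepsilon_2-i\kappa$, whose position does not depend on $\xi$. It is not cancelled. The four choices of $(\varepsilon_1,\varepsilon_2)$ give distinct positions if $\omega_0\ne0$ and equal terms if $\omega_0=0$, while (11) has only simple poles there.

Now take any linearly coupled bath of finitely many modes, with energies independent of $\omega$, $\xi$ and $\Delta$. Each order of its self-energy is rational, with poles only on lines $\omega\pm\xi={\rm const}$. Such a bath cannot reproduce (10). The finite-mode form of Ref. [1] is therefore never exact at $\kappa>0$.

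## V. Finite matrices and error bounds

### A. Algorithm and bounds

Replace $\mu$ by a finite grid $\nu=\sum_j\nu_j\delta(q-q_j)$ and keep at most $N$ bosons. Equation (8) becomes a finite sparse linear system, with result $\Sigma_{\nu,N}$. Since $\operatorname{Im}\Sigma_{\nu,N}\le0$, every such approximation has a non-negative spectral density. Set

$$
\alpha=\Delta/\gamma,\qquad\Lambda=1+\alpha^2 .
$$

For the **separable** correlator, choose a length $L$ and an integer $K\ge1$, and take

$$
q_j=\frac{2\pi j}L,\qquad\nu_j=\frac{2\kappa}L\,\frac{1-(-1)^je^{-\kappa L/2}}{\kappa^2+q_j^2},\qquad|j|\le K .\tag{12}
$$

With $E=2|\omega|+|\xi|+(1+2\alpha)\sqrt{\omega_0^2+\gamma^2}+6\Delta$, define

$$
\delta_\nu=\Delta^2\Lambda\left[\frac2\gamma e^{-\gamma L/2}+\frac{\kappa E(1+E/\gamma)}{q_K^3}\right].\tag{13}
$$

For the **diffusive** correlator, choose a step $h$ and take

$$
y_j=(j+\tfrac12)h,\qquad q_j=\kappa\sinh y_j,\qquad\nu_j=\frac h{\pi\cosh y_j},\qquad-K\le j<K .\tag{14}
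$$

With $d=\min(\pi/6,\gamma/4\kappa)$, define

$$
\delta_\nu=\frac{\Delta^2\Lambda}\gamma\left[\frac5{e^{2\pi d/h}-1}+2e^{-3Kh}\right].\tag{15}
$$

In both cases let

$$
\delta_N=\frac{\alpha\Delta^2}{\gamma\sqrt N}\min\left\{\prod_{k=1}^{N-1}\frac1{1+k/\alpha^2},\ \exp\Big[-\sum_{k=1}^{N-2}\operatorname{arsinh}\frac{\sqrt k}\alpha\Big]\right\}.\tag{16}
$$

Then, for both types of fluctuations and all parameter values,

$$
\boxed{|\Sigma-\Sigma_{\nu,N}|\le\delta_\nu+\delta_N,\qquad\eta\ge0.}\tag{17}
$$

No artificial broadening is required. We prove (17) by bounding the errors of the cutoff and of the grid separately.

### B. Boson cutoff

Let $u_n$ be the $n$-boson part of $u$, with $u_0=\psi_0$, and put $\Psi=\psi_0+u$. For $n\ge1$,

$$
(\omega-H_0)u_n=V_nu_{n-1}+V_{n+1}^\dagger u_{n+1}.
$$

Define $D_n=\operatorname{Im}\langle u_n|(\omega-H_0)u_n\rangle\ge n\gamma\|u_n\|^2$ and $J_n=\sum_{k\ge n}D_k$. The sum telescopes:

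$$
J_n=\operatorname{Im}\langle u_n|V_nu_{n-1}\rangle\le\Delta\sqrt n\,\|u_n\|\,\|u_{n-1}\| .\tag{18}
$$

For $n=1$ this gives $J_1\le\Delta^2/\gamma$. Hence $\|\hat N^{1/2}\Psi\|\le\alpha$ and $\|\Psi\|^2\le\Lambda$.

For $n=k+1$, with $\beta_k=\sqrt k/\alpha$, it gives

$$
\beta_k^2J_{k+1}^2\le(J_k-J_{k+1})(J_{k+1}-J_{k+2}).
$$

Dropping $J_{k+2}$ yields $J_{k+1}\le J_k/(1+\beta_k^2)$. Alternatively, writing $J_{k+1}=(1-y)J_k$,

$$
\frac{J_{k+2}}{J_k}\le1+2\beta_k^2-(1+\beta_k^2)y-\frac{\beta_k^2}y\le\Big(\sqrt{1+\beta_k^2}-\beta_k\Big)^2 .
$$

Multiply these inequalities over $k$, and use $J_N^2\le J_{N-1}J_N$ and $J_2\le J_1$. It follows that $J_N$ is at most $\Delta^2/\gamma$ times the minimum in (16). The same argument applies to the truncated solution $u'$ and its sum $J_N'$.

The vector $u'$ satisfies the full equations except at level $N+1$. By complex symmetry, the change in the self-energy is exactly $u_{N+1}^TV_{N+1}u'_N$. Its modulus is at most $\alpha\sqrt{J_{N+1}J'_N/N}\le\delta_N$.

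### C. Momentum grid

Interpolate between the two measures by $\mu_\theta=(1-\theta)\nu+\theta\mu$, with Hamiltonian $H_\theta$ and vector $\Psi$ as above. Differentiating the Wick expansion of (4) in $\theta$ marks one boson line and gives it the weight $\mu-\nu$. The unmarked lines resum to $H_\theta$. While the marked boson is present, the generator is $H_\theta+\varepsilon_{q\pm}-q\sigma_3$.

For $\eta>0$ take the Laplace transform, and use $(\omega-H_\theta)^{-1}\psi_0=G\Psi$ and $\partial_\theta G=G^2\partial_\theta\Sigma$. The result is

$$
\Sigma_\mu-\Sigma_\nu=\Delta^2\int_0^1d\theta\int d(\mu-\nu)\,F(q),\qquad
F(q)=\frac12\sum_{\pm,M}(M\Psi)^TR_{q\pm}M\Psi .\tag{19}
$$

Here $R_{q\pm}=(\omega-\varepsilon_{q\pm}+q\sigma_3-H_\theta)^{-1}$. The vertex $M$ is $\sigma_1$ for commensurate fluctuations, and runs over $\sigma_\pm$ for incommensurate ones.

In both cases $\sum_M\|M\Psi\|^2\le\Lambda$. Therefore $F$ is analytic wherever $\operatorname{Re}\gamma_q>|\operatorname{Im}q|$, and there

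$$
|F(q)|\le\frac\Lambda{\operatorname{Re}\gamma_q-|\operatorname{Im}q|}.\tag{20}
$$

The interacting problem is thus reduced to a one-dimensional quadrature. Appendix A shows that (19) is at most $\delta_\nu$ in modulus. This proves (17) for $\eta>0$, and continuity extends it to $\eta=0$.

### D. Size of the matrices

The bound (16) does not involve $\omega$, $\xi$, $\omega_0$ or $\kappa$, so it also certifies the uniform model of Ref. [1]. For $1\ll N\ll\alpha^2$ its exponent is close to $-2N^{3/2}/3\alpha$. At weak damping, a cutoff of order $(\Delta/\gamma)^{2/3}$ therefore suffices, up to logarithms.

Now fix the physical parameters, let the target error $\delta$ tend to zero, and put $\ell=\ln(1/\delta)$. The product in (16) allows $N=(1+o(1))\ell/\ln\ell$. With $n_b=O(K)$ modes, the dimension is at most

$$
\binom{n_b+N}N\le\left[\frac{e(n_b+N)}N\right]^N .
$$

In the diffusive case $K=O(\ell^2)$, and the dimension is at most $\delta^{-1-o(1)}$. In the separable case $K=O(\ell\,\delta^{-1/3})$, and the dimension is $\exp O(\ell^2/\ln\ell)$.

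## VI. Static limit: a two-index solution

For $\omega_0=\gamma=0$ the field is an Ornstein–Uhlenbeck process in $x$. This Markov property allows the continuum of modes to be removed. Throughout this section $\eta>0$.

### A. Result

Expand functions of $z=\Delta(0)$ in orthonormal Hermite polynomials, or complex Hermite polynomials if $z$ is complex. Let $\hat n$ be the degree, so that the process has generator $-\kappa\hat n$. Define functions $\rho_m(z)$ by

$$
\rho_0=1,\qquad\Big(2\omega+\frac{i\kappa\hat n}m\Big)\rho_m=z\rho_{m-1}+z^*\rho_{m+1}\quad(m\ge1).\tag{21}
$$

On sequences $f_m(z)$ with $m\ge0$, define

$$
(\mathcal Lf)_m=\big[(2m+1)\omega+i\kappa\hat n\big]f_m-mzf_{m-1}-(m+1)z^*f_{m+1}.\tag{22}
$$

With $\tilde\rho_m=\rho_{m+1}$, the exact Green's function and density of states are

$$
\boxed{G=\rho^T(\mathcal L-\xi)^{-1}\rho+\tilde\rho^T(\mathcal L+\xi)^{-1}\tilde\rho,\qquad
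\mathcal N=1+2\operatorname{Re}\sum_{m\ge1}\rho_m^T\rho_m .}\tag{23}
$$

Here $f^Tg=\sum_m\langle f_m(z^*)g_m(z)\rangle$ is the sum of products of Hermite coefficients.

For a real field, multiplication by $z=z^*$ acts as

$$
(zf_m)_n=\Delta\big(\sqrt n\,f_{m,n-1}+\sqrt{n+1}\,f_{m,n+1}\big).
$$

For a complex field, phase symmetry leaves only polynomials with leading term $z^{k+m+\chi}z^{*k}$. Here $\chi=0$ for $\rho$ and for the first resolvent, and $\chi=1$ for the second resolvent. Then $\hat n=2k+m+\chi$, and

$$
\begin{aligned}
(zf_{m-1})_k&=\Delta\big(\sqrt{k+m+\chi}\,f_{m-1,k}+\sqrt{k+1}\,f_{m-1,k+1}\big),\\
(z^*f_{m+1})_k&=\Delta\big(\sqrt{k+m+\chi+1}\,f_{m+1,k}+\sqrt k\,f_{m+1,k-1}\big).
\end{aligned}
$$

In both cases the matrices live on a two-dimensional lattice, with at most four neighbours per site.

The solution of (21) and the inverses in (23) are understood as limits of truncations. Appendix B proves that the truncation $m\le m_0$, $n\le C_2m_0^2$, with a sufficiently large constant $C_2$, has error

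$$
O\big(e^{-c\,m_0^{2/3}}\big),\tag{24}
$$

uniformly in $\operatorname{Re}\omega$ and $\xi$. At fixed $\eta$, accuracy $\delta$ thus needs dimension $O(\ln^{9/2}(1/\delta))$.

### B. Derivation

For one realization of the field, let $\psi$ be the solution of

$$
\psi_1'=i\omega\psi_1-i\Delta^*\psi_2,\qquad\psi_2'=-i\omega\psi_2+i\Delta\psi_1\tag{25}
$$

that is square integrable at $+\infty$. Introduce $r=\psi_2/\psi_1$ and

$$
p(x)=\frac{-i}{\psi_1(x)}\int_x^\infty\! e^{-i\xi(y-x)}\psi_1(y)\,dy,\qquad
s(x)=\frac{-i}{\psi_1(x)}\int_x^\infty\! e^{i\xi(y-x)}\psi_2(y)\,dy .
$$

These are stationary processes that depend only on the field to the right of $x$. Appendix B shows that $|r|<1$, that $|p|,|s|\le1/\eta$, and that $\langle|r|^{2m}\rangle$ decays faster than any power of $m$. This justifies the averages and sums below. From (25),

$$
\begin{aligned}
ir'&=2\omega r-\Delta-\Delta^*r^2,\\
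ip'&=(\omega-\xi-\Delta^*r)p-1,\\
is'&=(\omega+\xi-\Delta^*r)s-r .
\end{aligned}\tag{26}
$$

Let $\Phi$ be any of $r^m$, $r^mp$, $r^ms$, and let $\phi$ be a Hermite polynomial of degree $n$. The Markov property and reversibility give, for $y>0$,

$$
\langle\phi(z)\Phi(y)\rangle=e^{-\kappa ny}\langle\phi(z)\Phi(0)\rangle .
$$

Differentiating at $y=0$ shows that averages conditioned on $z$ obey

$$
\langle i\Phi'|z\rangle=-i\kappa\hat n\langle\Phi|z\rangle .
$$

Now insert (26). The function $\rho_m=\langle r^m|z\rangle$ satisfies (21), while $p_m=\langle r^mp|z\rangle$ and $s_m=\langle r^ms|z\rangle$ satisfy

$$
(\mathcal L-\xi)\{p_m\}=\rho,\qquad(\mathcal L+\xi)\{s_m\}=\tilde\rho .\tag{27}
$$

It remains to join the two half-lines. The reflection $\Delta(x)\to\Delta^*(-x)$, $\psi_1\leftrightarrow\psi_2$ preserves both (25) and the distribution of the field. Let $l$ and $\bar s$ be the values of $r(0)$ and $s(0)$ for the reflected field.

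At $x=0$, $G_{21}(x,0)$ is continuous and $G_{11}(x,0)$ jumps by $-i$. Decay on both sides then gives

$$
G_{11}(0^+,0)=\frac{-i}{1-lr},\qquad G_{21}(0,0)=\frac{-ir}{1-lr},\qquad G_{11}(0^-,0)=\frac{-ilr}{1-lr}.
$$

Consequently

$$
\int dx\,e^{-i\xi x}G_{11}(x,0)=\frac{p+r\bar s}{1-lr}=\sum_{m\ge0}\big[l^m\cdot r^mp+r^{m+1}\cdot l^m\bar s\big].
$$

Given $z$, the two half-lines are independent, and the reflected field starts from $z^*$. The average of the sum is therefore $\rho^T\{p_m\}+\tilde\rho^T\{s_m\}$, which is the first formula in (23). The mean of $G_{11}(0^\pm,0)$ gives $\mathcal N=\operatorname{Re}\langle(1+lr)/(1-lr)\rangle$, which is the second.

### C. Checks and the resonant case

Put $w=2\omega+i\kappa$. To order $\Delta^2$, Eq. (23) gives

$$
G=\frac1{\omega-\xi}+\frac{\Delta^2}{(\omega-\xi)^2(\omega+\xi+i\kappa)},
$$

in agreement with (9). For a complex field, iteration of (21) gives $\rho_{1,0}=\Delta/w+2\Delta^3/w^3+\dots$ and $\rho_{2,0}=\sqrt2\,\Delta^2/w^2+\dots$. Hence

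$$
\mathcal N=\operatorname{Re}\Big[1+\frac{2\Delta^2}{w^2}+\frac{12\Delta^4}{w^4}+\dots\Big].
$$

Inserting (9) and (10) into (3) and integrating over $\xi$ gives the same coefficients independently. At $\omega=0$ the exact quartic term is $12\Delta^4/\kappa^4$, whereas the continued fraction gives $(68/9)\Delta^4/\kappa^4$.

For an oscillating complex field $\Delta(x)e^{i\omega_0t}$, the substitution $\psi_2\to e^{i\omega_0t}\psi_2$ removes the time dependence. The exact answer is then (23), evaluated at $\omega-\omega_0/2$ and $\xi-\omega_0/2$. At $\gamma=0$, this extends the rotating-wave description of the resonance $2\xi=\omega_0$ in Ref. [1] to finite correlation length.

## VII. Discussion and Conclusion

A finite correlation length changes the structure of the exact solution. An electron that reverses direction returns to a region of the field that it has already sampled. The term $-\sigma_3P$ records this return, whereas a shift of the damping does not. The first consequence is the $\xi$-independent pole in (10), which excludes every finite set of modes. In the static model the same information is carried by the single index $m$.

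The dynamic solution is exact in the same sense as that of Ref. [1]: it is a resolvent on an infinite space, evaluated through finite matrices. It now covers spatial fluctuations, and its truncation error is known in advance.

Some limitations remain. The field is classical and Gaussian, and the dispersion is linear and one-dimensional. The bounds (17) are not claimed to be optimal, and the matrices become large at small $\gamma$, particularly for the separable correlator. The static rate (24) is proved at fixed $\eta>0$. All results here are analytic, and no spectra have been computed numerically.

## Appendix A: Quadrature estimates

### 1. Separable correlator

Let $\nu_L$ be the grid (12) with all integers $j$. Its weights are the Fourier coefficients of $e^{-\kappa|x|}$ on $[-L/2,L/2]$. They are positive and sum to one, and $\int d(\mu-\nu_L)e^{iqx}=0$ for $|x|\le L/2$.

Write

$$
R_{q\pm}=-i\int_0^\infty d\tau\,e^{i(\omega-\varepsilon)\tau}e^{-i(H_\theta-q\sigma_3)\tau}.
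$$

On vectors with finitely many bosons, expand the last exponential in $V$. Each term depends on $q$ only through $e^{iqx}$, where $x$ is a path displacement and $|x|\le\tau$. The integral of this exponential against $\mu-\nu_L$ therefore vanishes for $\tau\le L/2$, on all vectors by density. For larger $\tau$ its norm is at most 2. Thus

$$
\Big|\int d(\mu-\nu_L)F\Big|\le\frac{2\Lambda}\gamma e^{-\gamma L/2}.
$$

To bound the omitted nodes, first note that (18) gives

$$
\gamma\|\hat N\Psi\|^2\le\sum_nnD_n=\sum_nJ_n\le\Delta\alpha\sqrt\Lambda .
$$

Hence $\|H_B\Psi\|\le|\varepsilon|\alpha\sqrt\Lambda$. Also $\|(\hat N+1)^{1/2}\Psi\|\le\sqrt{2\Lambda}$, so $V$ applied to $\Psi$ or to $Y=\sigma_3M\Psi$ has norm at most $3\Delta\sqrt\Lambda$. The equation $\sigma_3(\xi-P)u=\omega u-H_Bu-QV\Psi$ then yields

$$
\|(\xi-P)\Psi\|\le|\xi|+\big(|\omega|+|\varepsilon|\alpha+3\Delta\big)\sqrt\Lambda .
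$$

For $B=\omega-\varepsilon-H_\theta$, these estimates add up to $\|BY\|\le E\sqrt\Lambda$.

Apply the resolvent identity twice to $R_{q\pm}=(B+q\sigma_3)^{-1}$:

$$
(M\Psi)^TR_{q\pm}M\Psi=\frac{(M\Psi)^TY}q-\frac{Y^TBY}{q^2}+\frac{(BY)^TR_{q\pm}BY}{q^2}.
$$

The first term cancels between $q$ and $-q$. There are at most two vertices $M$, so the even part of $F$ is bounded by $2\Lambda E(1+E/\gamma)/q^2$. Finally, $\nu_j\le4\kappa/(Lq_j^2)$ gives

$$
\sum_{|j|>K}\frac{\nu_j}{q_j^2}\le\frac{4\kappa}{3\pi q_K^3}.
$$

Since $8/3\pi<1$, Eq. (13) follows.

### 2. Diffusive correlator

By Poisson summation, the weights (14) with all integers $j$ sum to

$$
1+2\sum_{k\ge1}(-1)^k\operatorname{sech}(\pi^2k/h)<1 ,
$$

so $\nu$ is admissible. The substitution $q=\kappa\sinh y$ gives $d\mu=dy/(\pi\cosh y)$ and $\gamma_q=\gamma\cosh^2y$.

For $y=y'+iy''$ with $|y''|\le d$,

$$
\operatorname{Re}\gamma_q\ge\frac\gamma2\cosh^2y',\qquad|\operatorname{Im}q|\le\frac\gamma4\cosh y',\qquad|\cosh y|\ge\frac{\sqrt3}2\cosh y' .
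$$

By (20), the function $f(y)=F/(\pi\cosh y)$ is analytic in this strip, and $|f|\le8\Lambda/(\sqrt3\,\pi\gamma\cosh^3y')$. The integral of $|f|$ along any horizontal line is therefore at most $I=4\Lambda/(\sqrt3\gamma)$.

We use Theorem 5.1 of Ref. [19]. If $f$ is analytic in $|\operatorname{Im}y|<d$, tends to zero uniformly at infinity, and has line integrals of $|f|$ bounded by $I$, then the trapezoidal rule of step $h$ has error at most $2I/(e^{2\pi d/h}-1)$. This gives the first term of (15).

On the real axis $|f|\le8\Lambda e^{-3|y|}/(\pi\gamma)$. By convexity, the omitted nodes contribute at most $16\Lambda e^{-3Kh}/(3\pi\gamma)$. This gives the second term.

## Appendix B: Convergence of the static solution

Constants here depend only on $\Delta$, $\kappa$ and $\eta$.

**Bounds for one realization.** By (25), the current $j=|\psi_1|^2-|\psi_2|^2$ obeys $j'=-2\eta|\psi|^2$. It is decreasing and integrable at $+\infty$, and hence positive. Thus $|r|<1$.

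Normalize $\psi_1(0)=1$. Since $j'\le-2\eta j$, we have $j(y)\le e^{-2\eta y}$, and integration by parts gives

$$
2\eta\int_0^\infty e^{\eta y}|\psi|^2dy=j(0)+\eta\int_0^\infty e^{\eta y}j\,dy\le2 .
$$

The Cauchy–Schwarz inequality then gives $\int_0^\infty|\psi|\,dy\le1/\eta$, so $|p|,|s|\le1/\eta$.

Let $Z$ be the maximum of $|\Delta|$ on $[0,1/\eta]$. On this interval $(|\psi|^2)'\ge-2(\eta+Z)|\psi|^2$, so

$$
1-|r(0)|^2=2\eta\int_0^\infty|\psi|^2dy\ge\frac\eta{2(\eta+Z)} .
$$

The maximum of a continuous Gaussian process has a Gaussian tail. Splitting the average at $Z=m^{1/3}$ gives $\langle|r|^{2m}\rangle\le Ce^{-cm^{2/3}}$.

**Decay of the coefficients.** Let $f_{mn}$ be the degree-$n$ coefficient of $\rho_m$, $p_m$ or $s_m$. The preceding bounds give

$$
\sum_n|f_{mn}|^2\le Ce^{-cm^{2/3}}.\tag{B1}
$$

In (27), and in (21) multiplied by $m$, the diagonal element has modulus at least $\kappa n$. The couplings to the sites $(m\pm1,n\pm1)$ are $O((m+1)\sqrt{n+1})$. The source in (27) is a coefficient of $\rho_m$ or $\rho_{m+1}$.

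Choose $C_1\ge1$ large enough. Whenever $n\ge C_1(m+1)^2$, each $|f_{mn}|$ is then at most half the largest of these neighbouring and source coefficients. Induction on $k$, starting from (B1), yields

$$
|f_{mn}|\le C\,2^{-k}\qquad\text{if }n\ge C_1(m+2k+1)^2 .\tag{B2}
$$

For $m\le m_0$ and $n>4C_1(m_0+1)^2$, one may take $k=\lfloor\sqrt{n/C_1}/4\rfloor$. Equations (B1) and (B2) now show that, for $C_2\ge16C_1$, the part of each sequence outside the box $m\le m_0$, $n\le C_2m_0^2$ has norm $O(e^{-cm_0^{2/3}})$.

**Stability.** Each truncated matrix in (21) and (27) is the sum of a real symmetric matrix and a diagonal matrix with imaginary part at least $\eta$. Its inverse has norm at most $1/\eta$.

The exact sequences, restricted to the box, satisfy the truncated equations up to couplings across the boundary. Those couplings are $O(m_0^2)$ and act only on the small exterior part. The errors in $\rho$, then in $\{p_m\}$ and $\{s_m\}$, and finally in (23) are therefore $O(m_0^2e^{-cm_0^{2/3}})$. Reducing $c$ gives (24).
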